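\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\MX}{\ensuremath{\mathbf{MX}}}
\newcommand{\AC}{\ensuremath{\mathbf{AC}^\star}}
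\newcommand{\RV}{\ensuremath{\mathbf{RV}_\alpha}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Cluster inference over all horizons]{On the inference of the whole extremal cluster law and of exceedance probabilities over all horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large values of a regularly varying time series arrive in clusters. Statistics of these clusters, such as the extremal index, serve to evaluate the probability of an exceedance over a long period. We show that all such probabilities, for all horizons and all time-varying thresholds, can be estimated at once from $n$ observations of a geometrically $\beta$-mixing series.
First, with no assumption on the tails, we estimate the distribution function of $T$ consecutive values uniformly at the rate $\sqrt{T/n}$, up to logarithms, and no faster rate is possible.
Second, under regular variation and a bound on pairs of exceedances, we estimate the whole cluster law and the infinite-dimensional copula of the norms of the series, with an error that does not depend on the horizon. These estimators use only ranks, select the number of extremes from the data, and satisfy an oracle inequality that needs no bias condition. If the bias has an unknown order $\rho<1$, the rate is $(\log\log n/n)^{\rho/(2\rho+1)}$, with one more factor $\log n$ for the copula when the marginal law is unknown. This rate cannot be improved even for the extremal index alone. The results apply to linear processes and to stochastic recurrence equations.
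\end{abstract}
\maketitle

\section{Introduction}

Let $(\bX_t)$ be a stationary time series in $(\R^d,|\cdot|)$, regularly varying with index $\alpha>0$. Its large values come in clusters, whose shape is described by the $\alpha$-cluster process $\bQ$ of \cite{BMW}. The best known summary of $\bQ$ is the extremal index $\theta=\E[\|\bQ\|_\infty^\alpha]$. It is useful because $\P(\max_{t\le T}|\bX_t|\le x)$ is close to $\exp(-\theta T\,\P(|\bX_0|>x))$ when the horizon $T$ is long and the level $x$ is high. Other questions, for instance those in which the level varies from day to day, call for other summaries.

Buritic\'a and Wintenberger \cite{BW} estimate a statistic of $\bQ$ from the $k$ blocks of the sample that have the largest $\ell^p$-norms. They prove asymptotic normality at the rate $\sqrt k$. Their theorem treats one statistic at a time, and it assumes that the bias is negligible for the chosen $k$. They leave open the analysis of this bias and the choice of the tuning parameters.

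In this article we estimate the objects that these statistics summarize:
\begin{align}
H_T(\bx)&=\P(\bX_1\le \bx_1,\dots,\bX_T\le\bx_T),\label{eq:H}\\
C(v)&=\P(U_t>v_t\text{ for all }t\ge1),\label{eq:C}\\
F(y)&=\E\Big[\sum_{t\in\Z}\big(|\bQ_t|^\alpha-\sup_{s\ne0}y_s|\bQ_{t+s}|^\alpha\big)_+\Big].\label{eq:F}
\end{align}
Here $U_t$ is the survival function of $|\bX_0|$ evaluated at $|\bX_t|$, and $v$ and $y$ are sequences in $[0,1]$. Thus $C$ is the copula of the entire sequence $(|\bX_t|)$: it gives the probability that, at each time $t$, the series stays below the level with return period $1/v_t$. The function $F$ is the distribution function of the tail process above the threshold. It determines the law of $(|\bQ_t|^\alpha)$, and we call it the \emph{cluster law}.

Our first result needs only geometric mixing. From $\bX_1,\dots,\bX_n$ we construct estimators such that, with high probability,
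\begin{equation}\label{eq:intro1}
\sup_{\bx}|\wh H_T(\bx)-H_T(\bx)|\;\lesssim\;\sqrt{T\log^7n/n}\qquad\text{for all }T\ge1 .
\end{equation}
An error of order $\sqrt{T/n}$ is unavoidable for a single constant level, so uniformity over $dT$ free thresholds costs only logarithms. By contrast, the empirical distribution of disjoint blocks of length $T$ is inconsistent once $T\ge\sqrt n$.

The bound \eqref{eq:intro1} is void for horizons longer than the sample, and this is where the cluster process is needed. Our main result, Theorem~\ref{thm:main}, provides rank-based estimators with
\begin{equation}\label{eq:intro2}
\sup_y|\wh F(y)-F(y)|+\sup_v|\wh C(v)-C(v)|\;\xrightarrow{\ \P\ }\;0 .
\end{equation}
This is a Glivenko--Cantelli theorem in infinite dimension, from a single path. The number of extremes is selected from the data, $\alpha$ is not estimated, and nothing is assumed about the speed at which the bias vanishes. If the bias has order $\rho<1$, the error of $\wh F$ has order $(\log\log n/n)^{\rho/(2\rho+1)}$. The same holds for $\wh C$ when the marginal law is known, and up to a factor $\log n$ otherwise. Theorem~\ref{thm:lower} shows that an estimator which does not know $\rho$ cannot do better for $\theta$ alone. In terms of rates, the whole cluster law is therefore no harder to estimate than the extremal index.

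The closest earlier results are the central limit theorems for cluster functionals in \cite{DR,KS,CK,DJN,BW}. In particular, Drees and Rootz\'en \cite[Example 4.4]{DR} treat the joint distribution of all the values in a cluster, and \cite{DJN} treats families of events for the spectral tail process. In these works the threshold, or the number of extremes, is prescribed, and the events concern one cluster. For independent random vectors, uniform bounds for tail dependence functions are given in \cite{GSC,BCEV}; for the full function they grow with the dimension. We know of no earlier bound of the type \eqref{eq:intro1}, and of no estimator of $C$ that is uniformly consistent.

Two of our tools are borrowed. The first is the selection rule of Lepski \cite{Lep}. Rules of this kind are applied to the tail index of independent data in \cite{DK,CaK,BT,LST}. Carpentier and Kim \cite{CaK} proved that a factor $\log\log n$ is necessary in that problem, and our lower bound follows their use of Fano's inequality. The second tool is an identity for one-dependent events, which expresses the probability that none occurs through the probabilities of runs. It underlies the approximations for maxima in \cite{Hai,Ama} and the determinantal formulas of \cite{BDF}. The main new step is a stability property of this identity. When the run probabilities are replaced by estimates, the errors do not accumulate with the horizon, whatever the levels are.

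Section~\ref{sec:prelim} contains the assumptions. The estimators and the main results are in Section~\ref{sec:main}. We deduce bounds for the classical cluster statistics in Section~\ref{sec:stat} and check the assumptions on models in Section~\ref{sec:models}. The longer proofs are in Appendices~\ref{app:glue}--\ref{app:models}.

\subsection{Notation}
Inequalities between vectors are coordinatewise. We write $\cV$ for the finitely supported sequences $(v_t)_{t\ge1}$ in $[0,1]$, $\cY=[0,1]^{\Z\setminus\{0\}}$, and $\cY_h$ for the elements of $\cY$ that vanish outside $[-h,h]$. The supremum norm of a function on $\cV$ or $\cY$ is $\|\cdot\|$. For the sample size $n$ we put
\[
m=\lceil\log^2n\rceil,\qquad L=\lceil100\log n\rceil,\qquad \tau=(Lm)^2\log n/n .
\]
Unless stated otherwise, the constants $c$, the constants implicit in $\lesssim$ and $O(\cdot)$, and the meaning of ``$n$ large'' depend only on $d$ and on the numbers $K,\gamma$ below.

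\section{Preliminaries}\label{sec:prelim}

\subsection{Mixing and anti-clustering}
Let $\beta_h$ be the total variation distance between the joint law of $(\bX_t)_{t\le0}$, $(\bX_t)_{t\ge h}$ and the product of their laws. We fix $K\ge1$ and $\gamma>0$ and consider two conditions.

\medskip\noindent
\MX: $\beta_h\le Ke^{-\gamma h}$ for all $h\ge1$.

\medskip\noindent
\AC: The law of $|\bX_0|$ is continuous, so that each $U_t$ is uniform on $[0,1]$, and
\[
\P(U_0\le a,\ U_h\le b)\le ab+Ke^{-\gamma h}(a\vee b),\qquad a,b\in[0,1],\ h\ge1 .
\]

Condition \AC\ involves only pairs of observations. By stationarity it also holds for negative lags, with $|h|$ in the exponent. We use two standard facts. Indicators of events at distance at least $h$ have covariance at most $\beta_h$ in absolute value. Moreover, $r$ stretches of the series at mutual distance at least $h$ are within $r\beta_h$ of independent copies in total variation \cite{Eb}.

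\subsection{Regular variation and the cluster law}
Condition \RV\ means that, given $|\bX_0|>x$, the finite-dimensional laws of $(\bX_t/x)$ converge as $x\to\infty$ to those of $(Y\bTh_t)$. Here $Y$ is independent of $\bTh$ and $\P(Y>z)=z^{-\alpha}$ for $z\ge1$; see \cite{BS}. Under \AC\ we have, for $s\neq0$ and $z\in[0,1]$,
\begin{equation}\label{eq:Lambda}
\Lambda_s(z):=\E[z|\bTh_s|^\alpha\wedge1]=\lim_{a\to0}\P(U_s\le az\mid U_0\le a)\le z\wedge Ke^{-\gamma|s|}.
\end{equation}
Hence $\|\bTh\|_\alpha<\infty$ a.s., and the $\alpha$-cluster process is $\bQ=\bTh/\|\bTh\|_\alpha$. The time-change formula of \cite{BS} gives $\E[f(\bTh)]=\E[\sum_t|\bQ_t|^\alpha f(\bQ_{t+\cdot}/|\bQ_t|)]$ for $f\ge0$. Therefore the function in \eqref{eq:F} satisfies
\[
F(y)=\E\big[(1-\sup_{s\neq0}y_s|\bTh_s|^\alpha)_+\big]=\P\big(y_s|Y\bTh_s|^\alpha\le1\text{ for all }s\ne0\big).
\]

\subsection{Finite levels and the bias}
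For $a\in(0,1]$ and $y\in\cY$ put
\[
F_a(y)=\P(U_s>ay_s\text{ for all }s\ne0\mid U_0\le a).
\]
Then $F_a\to F$ on each $\cY_h$ as $a\to0$. The convergence is uniform there, since $F_a$ is $1$-Lipschitz for the $\ell^1$-norm. We measure the bias by the nondecreasing function
\[
\Delta(a)=\sup_{0<b\le a}\ \sup_{y\in\cY}\big(|F_b(y)-F(y)|-2b\|y\|_1\big)_+ .
\]
The term $2b\|y\|_1$ allows for exceedances that belong to other clusters. By \AC, deleting the coordinates $|s|>h$ of $y$ changes $F_b$ by at most $b\|y\|_1+ce^{-\gamma h}$, and $F$ by at most $ce^{-\gamma h}$. Thus
\begin{equation}\label{eq:bias}
\Delta(a)\le\sup_{b\le a}\ \sup_{y\in\cY_h}|F_b(y)-F(y)|+ce^{-\gamma h},\qquad h\ge1 .
\end{equation}
In particular, \RV\ and \AC\ imply that $\Delta(a)\to0$ as $a\to0$.

A nonnegative sequence $v$ orders the integers: $s\prec t$ if $v_s<v_t$, or if $v_s=v_t$ and $s>t$. Elements of $\cV$ are extended by zero. When $v_t>0$, define $y^t(v)\in\cY$ by
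\[
y^t(v)_s=(v_{t+s}/v_t)\,\ind(t+s\prec t).
\]
Decomposing according to the first $t$ in this order with $U_t\le v_t$, we get
\begin{equation}\label{eq:anchor}
1-C(v)=\sum_{t:\,v_t>0}v_t\,F_{v_t}(y^t(v)),\qquad v\in\cV .
\end{equation}
Consequently $(1-C(av))/a\to\sum_tv_tF(y^t(v))$ as $a\to0$. So $F$ determines the stable tail dependence functions of $(|\bX_t|)$ in every dimension, and hence the laws of $(|\bTh_t|^\alpha)$ and $(|\bQ_t|^\alpha)$.

\section{Uniform inference}\label{sec:main}

\subsection{From short blocks to long horizons}
A \emph{boundary} of length $T$ is either a sequence $\bx=(\bx_t)_{t\le T}$, or an element $v\in\cV$ supported in $[1,T]$. It is \emph{crossed} at a time $t\le T$ if $\bX_t\not\le\bx_t$, respectively if $U_t\le v_t$. Let $N=\lceil T/m\rceil$, and let $E_j$ be the event that a crossing occurs in the block $J_j=\{(j-1)m+1,\dots,jm\}$. A \emph{run} is a nonempty interval $I\subset\{1,\dots,N\}$. We put
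\[
q_I=\P\Big(\bigcap_{j\in I}E_j\Big),\qquad q_j=\P(E_j),\qquad S=\sum_{j=1}^Nq_j ,
\]
with $q_j=0$ for $j>N$. Given real numbers $\wh q_I$ for $|I|\le L$, set $z_{-1}=z_0=1$ and
\begin{equation}\label{eq:rec}
z_j=z_{j-1}+\sum_{r=1}^{j\wedge L}(-1)^r\,\wh q_{\{j-r+1,\dots,j\}}\,z_{j-r-1},\qquad 1\le j\le N .
\end{equation}
Define $\mathcal G(\wh q)=0$ if $\sum_j\wh q_{\{j\}}>5\log n$, and $\mathcal G(\wh q)=(z_N\vee0)\wedge1$ otherwise. The next proposition is deterministic, and its bound does not involve $T$. It is proved in Appendix~\ref{app:glue}.

\begin{proposition}\label{prop:glue}
Assume \MX. Consider either a boundary of length $T\le n$, or, under \AC, any boundary $v\in\cV$. Suppose that $\epsilon$ and $e_1,\dots,e_N$ are nonnegative, that $\sum_je_j\le\epsilon(1+S/\log n)$, and that
\begin{equation}\label{eq:hyp}
\sum_{I:\ \min I=j,\ |I|\le L}|\wh q_I-q_I|\;\le\;\epsilon(q_j+q_{j+1})+e_j,\qquad 1\le j\le N .
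\end{equation}
Then $|\mathcal G(\wh q)-\P(\text{no crossing})|\le40\epsilon+2/n$ for $n$ large.
\end{proposition}

\subsection{Horizons shorter than the sample}
The event $\bigcap_{j\in I}E_j$ concerns $m|I|$ consecutive observations. Its \emph{sliding frequency} is $1/n$ times the number of windows of this length in the sample on which the shifted event occurs. Let $\wh H_T(\bx)=\mathcal G(\wh q)$, where the $\wh q_I$ are the sliding frequencies for the boundary $\bx$. The following theorem is proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:finite}
Let $(\bX_t)$ be a stationary series satisfying \MX. For $n$ large, \eqref{eq:intro1} holds with probability at least $1-n^{-2}$.
\end{theorem}

\begin{remark}
Take independent uniform variables and $T\ge\sqrt n$, so that there are $r\le T$ disjoint blocks of length $T$. Let $x_t$ be the largest of their $t$th entries. Their empirical distribution function equals $1$ at $(x_t)$, whereas $H_T((x_t))$ has mean $(r/(r+1))^T\le1/2$. The estimator $\wh H_T$ remains uniformly consistent as long as $T=o(n/\log^7n)$.
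\end{remark}

\subsection{Estimators of the cluster law and of the copula}\label{sec:est}
Let
\[
\wh U_i=n^{-1}\big(1+\#\{l\le n:|\bX_l|>|\bX_i|\}\big).
\]
If the marginal law is known, we may take $\wh U_i=U_i$ instead. Define
\[
\wh F_a(y)=\frac1{na}\sum_{i=2m+1}^{n-2m}\ind\big(\wh U_i\le a,\ \wh U_{i+s}>ay_s\text{ for }0<|s|\le2m\big).
\]
The number $na$ plays the role of $k$. Let $\cA$ be the set of powers of $1/2$ in $[m^5/n,\,n^{-1/3}]$. Given a sequence $(\zeta_n)$, put $\sigma(a)=\zeta_n/\sqrt{na}$ and
\begin{equation}\label{eq:lepski}
\wh a=\max\big\{a\in\cA:\ \|\wh F_a-\wh F_b\|\le4\sigma(b)\text{ for all real }b\in[\min\cA,a]\big\}.
\end{equation}
Our estimator of the cluster law is $\wh F=\wh F_{\wh a}$.

Now let $v\in\cV$, and write $\mu_j=\sum_{t\in J_j}v_t$. Let $v^I$ be the restriction of $v$ to the blocks of a run $I$. In view of \eqref{eq:anchor}, put
\[
\wh\psi_I=\sum_{t:\,v^I_t>0}v_t\,\wh F_{v_t\vee\wh a}\big(y^t(v^I)\big),\qquad |I|\le2 .
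\]
Thus a level $v_t$ above $\wh a$ is handled empirically, and a level below $\wh a$ through the cluster law. Set
\[
\wh q_{\{j\}}=\wh\psi_{\{j\}},\qquad \wh q_{\{j,j+1\}}=\wh\psi_{\{j\}}+\wh\psi_{\{j+1\}}-\wh\psi_{\{j,j+1\}} .
\]
For $3\le|I|\le L$, let $\wh q_I$ be the sliding frequency computed from $(\wh U_i)$ if $\mu_{\min I}>n^{-1/3}$, and let $\wh q_I=0$ otherwise. Our estimator of the copula is $\wh C(v)=\mathcal G(\wh q)$.

\subsection{Inference over all horizons}
We now state the main result. Its proof is in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:main}
Let $(\bX_t)$ be a stationary series satisfying \RV, \MX\ and \AC. There is a constant $c_0=c_0(K,\gamma)$ with the following property. Let $c_0\sqrt{\log\log n}\le\zeta_n\le\log n$, and put
\[
r_n=\min_{a\in\cA}\Big\{\frac{\zeta_n}{\sqrt{na}}+\Delta(2a)\Big\}+\frac{\log^{10}n}{n^{1/3}} .
\]
For $n$ large, with probability at least $1-1/\log n$,
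\begin{align}
\|\wh F-F\|&\lesssim r_n,\label{eq:mainF}\\
\|\wh C-C\|&\lesssim r_n+\min(r_n\log n,\ 1/\log n).\label{eq:mainC}
\end{align}
If $\wh U_i=U_i$, the right-hand side of \eqref{eq:mainC} can be replaced by $r_n$.
\end{theorem}

Since $\Delta(a)\to0$, we always have $r_n\to0$, which gives \eqref{eq:intro2}. If $\Delta(a)\le K'a^\rho$ for some $\rho\in(0,1)$, we take $a$ of order $(\zeta_n^2/n)^{1/(2\rho+1)}$ and obtain
\begin{equation}\label{eq:rate}
r_n\le c(K',\rho)\,(\zeta_n^2/n)^{\rho/(2\rho+1)}
\end{equation}
for $n$ large, now also in terms of $\rho$. The choice $\zeta_n=c_0\sqrt{\log\log n}$ uses neither $\rho$ nor $K'$. The choice $\zeta_n=\log\log n$ uses no information about the model at all.

\begin{remark}
The levels in $C$ are given by their return periods. For levels $x_t$ on the original scale we need $v_t=\P(|\bX_0|>x_t)$, and any estimator of the marginal tail can be plugged in. Indeed, if $|\tilde v_t-v_t|\le\epsilon v_t$ for all $t$ and $\epsilon\le1/2$, then $|C(\tilde v)-C(v)|\le4\epsilon m\log n+2/n$. The reason is that $C$ is $1$-Lipschitz for the $\ell^1$-norm, and is at most $2/n$ when this norm exceeds $2m\log n$, by Lemma~\ref{lem:dep}(ii).
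\end{remark}

\subsection{Optimality}
Fix $\alpha$. Let $\mathcal P_\rho$ be the class of positive stationary series with $\P(X_0>x)=x^{-\alpha}$, $x\ge1$, which satisfy \RV, \MX\ and \AC\ with $K=1$ and $\gamma=\log(4/3)$, and for which $\Delta(a)\le4a^\rho$. The next theorem is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
{\rm(i)} Let $1\le T\le n$. For every estimator of $H_T(0,\dots,0)$ there is a real iid sequence for which the error is at least $\sqrt{T/n}/25$ with probability at least $1/4$.

{\rm(ii)} Let $0<\rho'<\rho''<1$. There are $c>0$ and $n_0$, depending on $\rho'$ and $\rho''$, with the following property. For every $n\ge n_0$ and every estimator $\tilde\theta$, there are $\rho\in[\rho',\rho'']$ and a series in $\mathcal P_\rho$ such that
\[
\P\Big(|\tilde\theta-\theta|\ge c\,(\log\log n/n)^{\rho/(2\rho+1)}\Big)\ge1/2 .
\]
The same holds for estimators of $F$ and of $C$ in the supremum norm.
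\end{theorem}

\section{Cluster statistics}\label{sec:stat}

The bound \eqref{eq:mainF} controls a large family of cluster statistics at once. Let $w=(w_t)_{t\in\Z}$ be a stationary sequence of nonnegative weights with mean one, independent of $\bQ$ and of the sample. Put
\[
\theta_w=\E\big[\sup_tw_t|\bQ_t|^\alpha\big],\qquad \wh\theta_w=\E_w\big[w_0\,\wh F(y^0(w))\big],
\]
where $\E_w$ integrates over $w$ only.

\begin{corollary}\label{cor:stat}
On the event of Theorem~\ref{thm:main}, $|\wh\theta_w-\theta_w|\lesssim r_n$ simultaneously for all laws of $w$.
\end{corollary}

\begin{proof}
Write $x_t=w_t|\bQ_t|^\alpha$, which is a.s.\ summable. By \eqref{eq:F} and the stationarity of $w$,
\[
\E[w_0F(y^0(w))]=\E\Big[\sum_t\big(x_t-\sup_{s\prec t}x_s\big)_+\Big],
\]
where $\prec$ is the order defined by $w$. For $0<z<\sup_tx_t$, the finite set $\{t:x_t>z\}$ has exactly one first element. Integrating over $z$ shows that the last sum equals $\sup_tx_t$. Hence $|\wh\theta_w-\theta_w|\le\|\wh F-F\|$.
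\end{proof}

\subsection{The extremal index}
Constant weights give $\theta_w=\theta=F(\ind_{[1,\infty)})$. Then $\wh\theta_w$ is a runs estimator with a data-driven threshold. By \eqref{eq:rate} and Theorem~\ref{thm:lower}, it has the optimal adaptive rate.

\subsection{The $\ell^p$-cluster indices}
Let the $w_t$ be iid Fr\'echet variables with shape $r>1$ and mean one. By max-stability, $\theta_w=\E[\|\bQ\|_p^\alpha]$ with $p=r\alpha$. This is the constant $c(p)$ that governs the large deviations of $\ell^p$-blocks \cite{BMW}. We thus estimate the whole curve $r\mapsto c(r\alpha)$, $r>1$, uniformly. When $\alpha<1$, it contains the cluster index for sums $c(1)$.

\subsection{The cluster sizes}
Let $z\in[0,1)$, and let the $w_t$ be iid, equal to $1/(1-z)$ with probability $1-z$ and to $0$ otherwise. Write $|\bQ|_{(1)}\ge|\bQ|_{(2)}\ge\cdots$ for the ordered norms. The cluster size probabilities are $\pi_j=\E[|\bQ|_{(j)}^\alpha-|\bQ|_{(j+1)}^\alpha]$, as in \cite{BW}, and
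\[
\theta_w=\sum_{j\ge1}z^{j-1}\E\big[|\bQ|_{(j)}^\alpha\big]=\sum_{j\ge1}\pi_j\,\frac{1-z^j}{1-z}.
\]
So their generating function is estimated uniformly at the rate $r_n$.

\section{Models}\label{sec:models}

We consider the two main models of \cite[Section 5]{BW}, with geometrically decaying dependence.

\begin{example}[Linear processes]\label{ex:lin}
Let $\bX_t=\sum_{j\ge0}\varphi_j\bZ_{t-j}$, where the $\bZ_t$ are iid and regularly varying with index $\alpha$. The real coefficients $\varphi_j$ are not all zero and decay geometrically. Then \RV\ holds and $\P(|\bX_0|>x)\sim\|\varphi\|_\alpha^\alpha\,\P(|\bZ_0|>x)$; see \cite{KS}. Sufficient conditions for \MX\ are given in \cite{PT}.
\end{example}

\begin{example}[Stochastic recurrence equations]\label{ex:sre}
Let $(\bX_t)$ be the causal stationary solution of $\bX_t=\bA_t\bX_{t-1}+\mathbf B_t$, where the $(\bA_t,\mathbf B_t)$ are iid with nonnegative entries. We assume \RV\ and $\E[|\bA_1|_{op}^\kappa]<1$ for some $\kappa>0$. Kesten's conditions give \RV, and irreducibility of the chain then gives \MX; see \cite{BDM} and \cite[Section 5.3]{BW}.
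\end{example}

The proof of the next proposition is in Appendix~\ref{app:models}.

\begin{proposition}\label{prop:models}
In either example, assume \MX\ and that the law of $|\bX_0|$ is continuous.

{\rm(i)} Condition \AC\ holds for suitable $K$ and $\gamma$. Hence Theorem~\ref{thm:main} applies.

{\rm(ii)} Suppose in addition that $|\bZ_0|$ in Example~\ref{ex:lin}, or $X_0$ in Example~\ref{ex:sre} with $d=1$, has a tail of the form $cx^{-\alpha}(1+O(x^{-\eta}))$ with $c,\eta>0$. Then $\Delta(a)=O(a^\rho)$ for some $\rho>0$, and \eqref{eq:rate} holds.
\end{proposition}

A condition on one marginal tail thus controls the bias of the entire cluster law. For stochastic recurrence equations, sufficient conditions for it are given by Goldie \cite[Section 3]{Go}.

\section{Conclusion}

One path of a geometrically mixing series suffices to estimate all its boundary crossing probabilities, up to horizons almost as long as the path. Under \RV\ and \AC, the cluster law extends this to every horizon on the copula scale, with a number of extremes chosen from the data.

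These are results on rates, and they give no limit distribution. The logarithmic factors were chosen to keep the proofs short, and the rule \eqref{eq:lepski} would need calibration before use on samples of moderate size. Theorem~\ref{thm:main} concerns the norms $|\bX_t|$ and not their directions. We leave open the case of polynomial mixing and the exact powers of $\log n$ in \eqref{eq:intro1} and \eqref{eq:mainC}.

\appendix

\section{Proof of Proposition~\ref{prop:glue}}\label{app:glue}

For $0\le i\le j\le N+1$ put
\[
W_{ij}=\prod_{i<l<j}(1-\ind_{E_l}),\qquad G_{ij}=\prod_{i<l<j}\ind_{E_l},\qquad Z_{ij}=\E[W_{ij}],
\]
with empty products equal to one. The probability of no crossing is $Z_{0,N+1}$. Let
\[
\omega_j=\max_{i\le l<j<j'}|\Cov(W_{il},G_{j-1,j'})|,\qquad \Omega=L\sum_{j=1}^N\omega_j+\sum_{|I|=L+1}q_I .
\]
In $\omega_j$, the variable $W_{il}$ depends on blocks up to $j-2$. The variable $G_{j-1,j'}\le\ind_{E_j}$ depends on blocks from $j$ on.

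For a boundary $v$ we have $\mu_j/m\le q_j\le\mu_j$, so $\|v\|_1\le mS$. Moreover, \AC\ and a union bound give
\begin{equation}\label{eq:three}
q_I\le\P(E_j\cap E_{j+2})\le\mu_j\mu_{j+2}+ce^{-\gamma m}(\mu_j+\mu_{j+2})\quad\text{if }\min I=j,\ |I|\ge3 .
\end{equation}

\subsection{Dependence between distant blocks}

\begin{lemma}\label{lem:dep}
For the boundaries of Proposition~\ref{prop:glue} and for $n$ large:
{\rm(i)} if $S\le L/8$, then $\Omega\le1/n$;
{\rm(ii)} if $S>2\log n$, then $Z_{0,N+1}\le2/n$.
\end{lemma}

\begin{proof}
(i) At most $L/2$ blocks have $q_j>1/4$. A run of length $L+1$ therefore contains at least $L/4$ blocks of the same parity with $q_j\le1/4$. Hence
\begin{equation}\label{eq:long}
q_I\le4^{-L/4}+L\beta_m\le n^{-10}\qquad\text{if }|I|=L+1 .
\end{equation}
If $T\le n$, the claim follows from this and from $\omega_j\le\beta_m$.

Now let $v\in\cV$ be arbitrary and assume \AC. The number of blocks is unbounded, so we need bounds proportional to their masses $\mu_j$. Fix $j$ with $\mu_j>0$; otherwise $\omega_j=0$. Let $t_j=\min J_j$, and let $h_j$ be the least integer $h\ge m$ with $e^{-\gamma h/2}\le\mu_j$. Take $W$ and $G$ as in the definition of $\omega_j$. Obtain $W'$ from $W$ by dropping the constraints at the times in
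\[
D_j=\{s:\ m<t_j-s<h_j\}.
\]
Then $|\Cov(W',G)|\le\beta_{h_j}\le Ke^{-\gamma m/2}\mu_j$. We also have
\[
0\le W'-W\le\sum_{s\in D_j}\ind(U_s\le v_s),\qquad 0\le G\le\sum_{t\in J_j}\ind(U_t\le v_t),
\]
so that \AC\ yields
\[
|\Cov(W'-W,G)|\le\sum_{s\in D_j}\Big(v_s\mu_j+K\sum_{t\in J_j}e^{-\gamma(t-s)}(v_s+v_t)\Big).
\]
For $s\in D_j$, the minimality of $h_j$ gives $\mu_j<e^{-\gamma(t_j-s)/2}$. Summing over $j$, we obtain $\sum_j\omega_j\lesssim e^{-\gamma m/2}\|v\|_1$.

It remains to treat the runs of length $L+1$. At most $n^2\|v\|_1$ of them start at a block with $\mu_j>n^{-2}$, and for these we use \eqref{eq:long}. By \eqref{eq:three}, the others contribute $O(n^{-2}\|v\|_1)$ in total. Since $\|v\|_1\le mL$, this proves (i).

(ii) We have $Z_{0,j+1}\le\E[W_{0,j-1}(1-\ind_{E_j})]\le Z_{0,j-1}(1-q_j)+\omega_j$. Iterate along the even or the odd blocks, whichever have the larger sum of $q_j$. This gives $Z_{0,N+1}\le e^{-S/2}+\sum_j\omega_j$. Now cut the boundary after the first block at which the partial sum of the $q_j$ exceeds $2\log n$. This can only increase the probability of no crossing, and (i) applies to the shortened boundary.
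\end{proof}

\subsection{Stability of the recursion}
We may assume $\epsilon\le1/6$. Then $\wh S=\sum_j\wh q_{\{j\}}$ satisfies $|\wh S-S|\le3\epsilon S+\epsilon\le S/2+1$. If $\wh S>5\log n$, then $S>2\log n$, and we conclude by Lemma~\ref{lem:dep}(ii). Otherwise $S\le10\log n+2\le L/8$. In that case $\Omega\le1/n$ and $\sum_je_j\le13\epsilon$.

Fix $i<j$ and put $V_l=W_{i,l+1}G_{lj}$ for $i\le l<j$. Then
\[
V_{j-1}=W_{ij},\qquad V_i=W_{ii}G_{ij},\qquad V_l=W_{il}G_{lj}-V_{l-1}\quad\text{for }l>i .
\]
Iterating down to $l_0=i\vee(j-L-1)$, we get
\begin{equation}\label{eq:ie}
\Big|W_{ij}-\sum_{l=l_0}^{j-1}(-1)^{j-l-1}W_{il}G_{lj}\Big|\le G_{j-L-2,j}\,\ind(l_0>i).
\end{equation}
Regard $Z$ as an upper triangular matrix. Define a strictly upper triangular matrix $P$ by $P_{lj}=(-1)^{j-l-1}\E[G_{lj}]$ for $1\le j-l\le L+1$, with all other entries zero. Thus $P_{l,l+1}=1$, and the other nonzero entries are the signed $q_I$. Taking expectations in \eqref{eq:ie} gives
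\[
Z=\mathrm{Id}+ZP+R,
\]
where each row of $R$ has $\ell^1$-norm at most $\Omega$.

Define $\wh P$ in the same way from the $\wh q_I$, and let $\wh Z=(\mathrm{Id}-\wh P)^{-1}$. The first row of the identity $\wh Z=\mathrm{Id}+\wh Z\wh P$ is the recursion \eqref{eq:rec}, so $z_j=\wh Z_{0,j+1}$. From $Z(\mathrm{Id}-\wh P)=\mathrm{Id}+Z(P-\wh P)+R$ we obtain
\begin{equation}\label{eq:resolvent}
Z-\wh Z=\big(Z(P-\wh P)+R\big)\wh Z .
\end{equation}

Let $r\in\{1,2\}$ and $l\ge i$. If $W_{il}\ind_{E_{l+r}}=1$, then the first crossed block after block $i$ lies in $[l,l+r]$. For each outcome this happens for at most $r+1$ values of $l$. Hence
\[
\sum_{l\ge i}Z_{il}\,q_{l+r}\le r+1+\Omega .
\]
By \eqref{eq:hyp}, each row of $Z(P-\wh P)+R$ therefore has $\ell^1$-norm at most
\[
\eta:=\epsilon(5+2\Omega)+\sum_je_j+\Omega\le20\epsilon+1/n .
\]
The entries of $Z$ lie in $[0,1]$. So \eqref{eq:resolvent} shows that $x=\max_{i,j}|Z_{ij}-\wh Z_{ij}|$ satisfies $x\le\eta(1+x)$. If $\eta\le1/2$, then $x\le2\eta$. If $\eta>1/2$, the claim is trivial because $\mathcal G(\wh q)\in[0,1]$. \qed

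\section{Deviation inequalities}\label{app:dev}

Both lemmas below concern sums over sliding windows of some length $w$, and we reduce them to independent summands in the same way. Split the windows into consecutive groups of $w+m$. An incomplete last group contributes at most $w+m$. Groups of the same parity use observations at distance at least $m$. For each parity we may thus assume that the groups are iid, at a cost $n\beta_m$ in probability.

\subsection{A bound for all levels}

\begin{lemma}\label{lem:crude}
Assume \MX\ and let $w\le Lm$. Fix a $\{0,1\}$-valued function of the indicators $\ind(X_{t,l}>x_{t,l})$, $t\le w$, $l\le d$, which is monotone in each of them. Let $\pi(\bx)$ be its mean and $\wh\pi(\bx)$ its sliding frequency. For $n$ large, with probability at least $1-n^{-3}$,
\[
|\wh\pi(\bx)-\pi(\bx)|\lesssim\sqrt{\pi(\bx)\tau}+\tau\qquad\text{for all }\bx .
\]
The same holds for functions of the indicators $\ind(U_t\le v_t)$, $t\le w$.
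\end{lemma}

\begin{proof}
For any law on $\R$, the half-lines of a given direction are covered by $2n$ brackets of probability at most $1/n$. By monotonicity, our events are then covered by $(2n)^{dw}$ brackets of probability at most $dw/n\lesssim\tau$. Consider an endpoint of a bracket, with probability $\pi$. Its sum over a group is bounded by $w+m$ and has variance at most $(w+m)^2\pi$. For independent groups, Bernstein's inequality bounds the deviation of the frequency by $c(\sqrt{\pi Lm\lambda/n}+Lm\lambda/n)$, outside an event of probability $2e^{-\lambda}$ for each parity. Take $\lambda=(d+4)Lm\log(2n)$ and a union bound over the endpoints.
\end{proof}

\subsection{A bound for high levels}
For $v=(v_s)_{|s|\le2m}$, put
\[
\phi(v)=\P(U_0\le v_0,\ U_s>v_s\text{ for }0<|s|\le2m),
\]
and let $\wh\phi(v)$ be the sliding frequency of this event, computed from the true $U_i$. Although $v$ has $4m+1$ coordinates, the leading term of the next bound is free of $m$.

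\begin{lemma}\label{lem:sharp}
Assume \MX\ and \AC. Let $0<a\le m^{-5}$ and $\lambda\ge1$. With probability at least $1-2e^{-\lambda}-2n\beta_m$,
\[
\sup_{\|v\|_\infty\le a}|\wh\phi(v)-\phi(v)|\lesssim\sqrt{a\lambda/n}+m\lambda/n .
\]
\end{lemma}

\begin{proof}
We use two standard inequalities. Consider a separable class of functions with $|f|\le b$ and $\E f^2<\varsigma^2$. Let $\mathcal J=\int_0^\varsigma\sqrt{1+\log N_{[\,]}(u)}\,du$ be its $L^2$-bracketing integral, and let $V$ be the supremum of the absolute centred sums over $r$ iid observations. Then $\E V\lesssim\mathcal J\sqrt r+b\mathcal J^2/\varsigma^2$ by \cite[Lemma 3.4.2]{VW}. Moreover, $V\lesssim\E V+\varsigma\sqrt{r\lambda}+b\lambda$ with probability at least $1-e^{-\lambda}$, by \cite{Bou}. We apply these to the sums over groups, with $b=5m+1$ and $r\le n/b$. It suffices to show that we can take $\varsigma^2\lesssim ma$ with $\mathcal J\lesssim\varsigma$.

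All group sums are bounded by $M=\sum_{i=1}^b\ind(U_i\le a)$. Bound the probability of a triple of exceedances by that of its two outer elements. Then \AC\ gives
\[
\E[M^2]\le\E[M^3]\le6b\sum_{h=0}^{b-1}(h+1)(a^2+Kae^{-\gamma h})\lesssim ma .
\]
Let $\epsilon\in(0,1]$ and $h=\min(2m,\lceil2\epsilon^{-1/4}\rceil)$. If $h<2m$, then $\epsilon>m^{-4}\ge ma$. In all cases, therefore,
\[
\sum_{h<|s|\le2m}\P(U_0\le a,\ U_s\le a)\lesssim a\epsilon .
\]
For each $|s|\le h$, cut the range $[0,a]$ of $v_s$ into $\lceil h/\epsilon\rceil$ equal intervals. Leave the other coordinates uncut. This produces at most $\exp(c\epsilon^{-1/3})$ cells.

The indicator defining $\phi(v)$ is constant on a cell, unless some $U_s$ with $|s|\le h$ lies in the corresponding interval, or $U_0\vee U_s\le a$ for some $h<|s|\le2m$. These exceptions have probability $O(a\epsilon)$. Each cell thus gives a bracket for the group sums whose width $D$ satisfies $0\le D\le M$ and $\E D\lesssim ma\epsilon$. By the Cauchy--Schwarz inequality,
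\[
\E[D^2]\le(\E[D]\,\E[M^3])^{1/2}\lesssim ma\sqrt\epsilon .
\]
If $\varsigma^2$ is a large multiple of $ma$, we get $\log N_{[\,]}(\varsigma u)\lesssim u^{-4/3}$ for $u\le1$. Hence $\mathcal J\lesssim\varsigma$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:finite} and~\ref{thm:main}}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:finite}}
Apply Lemma~\ref{lem:crude} once for each run length $r\le L$, and work on the resulting event. We may assume $T\tau\le1$, since otherwise the claim is trivial. Then $T\le n$ and $N\tau\le1$. As $q_I\le q_{\min I}$, the left-hand side of \eqref{eq:hyp} is at most
\[
c(L\wedge N)(\sqrt{q_j\tau}+\tau)\le2c(L\wedge N)\sqrt{N\tau}\,(q_j+1/N).
\]
Proposition~\ref{prop:glue} applies with $\epsilon=2c(L\wedge N)\sqrt{N\tau}$ and $e_j=\epsilon/N$. Either $N=1$ or $N\le2T/m$. Since $L\lesssim\sqrt m$, in both cases $\epsilon\lesssim\sqrt{T\tau}\lesssim\sqrt{T\log^7n/n}$. \qed

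\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Step 1: the good event}
Put $\lambda=3\log\log n$. Apply Lemma~\ref{lem:sharp} to all powers of $1/2$ in $[1/n,m^{-5}]$. Apply Lemma~\ref{lem:crude} to the event defining $\phi$, to $\{U_1\le v_1\}$, and to the runs of each length $r\le L$. For $n$ large, all these bounds hold together with probability at least $1-1/\log n$. We work on this event.

Let $\wh u(b)=U_{(\lfloor nb\rfloor)}$, where $U_{(1)}\le\dots\le U_{(n)}$ and $U_{(0)}=0$. Almost surely, $\wh U_i\le b$ if and only if $U_i\le\wh u(b)$, also in the presence of ties. If the marginal law is known, take $\wh u(b)=b$. Lemma~\ref{lem:sharp} with $v_s=0$ for $s\ne0$ bounds the error of the empirical distribution function of the $U_i$, and so does Lemma~\ref{lem:crude}. Inverting these bounds gives
\begin{align}
|\wh u(b)-b|&\lesssim\sqrt{b\lambda/n}+m\lambda/n,&&0\le b\le m^{-6},\label{eq:q1}\\
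|\wh u(b)-b|&\lesssim\sqrt{b\tau}+\tau,&&0\le b\le1 .\label{eq:q2}
\end{align}

\subsubsection*{Step 2: a fixed level}
Let $y\in\cY_{2m}$. Put $v_0=a$, $v_s=ay_s$ and $\wh v_s=\wh u(v_s)$. Then $F_a(y)=\phi(v)/a$ and $\wh F_a(y)=\wh\phi(\wh v)/a$. The function $\phi$ is $1$-Lipschitz for the $\ell^1$-norm. So Lemma~\ref{lem:crude} and \eqref{eq:q2} give
\begin{equation}\label{eq:bulk}
|\wh F_a(y)-F_a(y)|\lesssim m^7\sqrt\tau\lesssim r_n/m,\qquad a>m^{-6}.
\end{equation}

Now let $m^5/n\le a\le m^{-6}$, and put $\delta_a=\sqrt{\lambda/(na)}\le m^{-2}$. By \eqref{eq:q1},
\[
|\wh v_0-a|\lesssim a\delta_a,\qquad |\wh v_s-ay_s|\lesssim a(\delta_a\sqrt{y_s}+m\delta_a^2)\lesssim a\delta_a .
\]
In particular $\wh v_s\le\wh v_0$ and $a/2\le\wh v_0\le2a$. Lemma~\ref{lem:sharp} then yields
\begin{equation}\label{eq:plug}
\wh F_a(y)=\phi(\wh v)/a+O(\delta_a).
\end{equation}

We first compare $\wh F_a$ with $F_a$. If the marginal law is known, \eqref{eq:plug} says that they differ by $O(\delta_a)$. With ranks, changing $v_s$ to $\wh v_s$ for $s\ne0$ changes $\phi$ by at most $|\wh v_s-v_s|\wedge\P(U_0\vee U_s\le2a)$. Using \AC\ and $\delta_a\wedge a\le(\delta_a^2a)^{1/3}$, we get
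\begin{equation}\label{eq:Fa}
|\wh F_a(y)-F_a(y)|\lesssim\sum_{|s|\le2m}\delta_a\wedge(a+e^{-\gamma|s|})\lesssim\delta_a\log n+m(\lambda/n)^{1/3}.
\end{equation}

We next compare $\wh F_a$ with $F$, and here no logarithm is lost. Let $\wh y_s=\wh v_s/\wh v_0$. Then $\wh y\in\cY_{2m}$, $\phi(\wh v)=\wh v_0F_{\wh v_0}(\wh y)$, and
\[
|F_{\wh v_0}(\wh y)-F(\wh y)|\le\bar\Delta(a):=\Delta(2a)+16ma,\qquad |\wh y_s-y_s|\lesssim\delta_a\sqrt{y_s}+m\delta_a^2 .
\]
The function $\Lambda_s$ of \eqref{eq:Lambda} is nondecreasing, concave and zero at $0$. Its slope between $y_s$ and any other point is thus at most $1$ and, if $y_s>0$, at most $\Lambda_s(y_s)/y_s\le(Ke^{-\gamma|s|}/y_s)^{1/2}$. Since $\Lambda_s(z)=\P(z|Y\bTh_s|^\alpha>1)$, we obtain
\[
|F(\wh y)-F(y)|\le\sum_{s}|\Lambda_s(\wh y_s)-\Lambda_s(y_s)|\lesssim\delta_a\sum_se^{-\gamma|s|/2}+m^2\delta_a^2\lesssim\delta_a .
\]
For general $y\in\cY$, deleting the coordinates $|s|>2m$ leaves $\wh F_a$ unchanged and changes $F$ by $O(e^{-2\gamma m})$. Altogether $\|\wh F_a-F\|\le c\delta_a+\bar\Delta(a)$. We choose $c_0\ge1$ so large that $c\delta_a\le\sigma(a)$. Then
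\begin{equation}\label{eq:oracle}
\|\wh F_a-F\|\le\sigma(a)+\bar\Delta(a),\qquad m^5/n\le a\le m^{-6}.
\end{equation}

\subsubsection*{Step 3: the selected level}
Let $a^*$ be the largest $a\in\cA$ with $\bar\Delta(a)\le\sigma(a)$, or $\min\cA$ if there is none. Then $\wh a\ge a^*$. Indeed, in the first case \eqref{eq:oracle} gives $\|\wh F_{a^*}-\wh F_b\|\le4\sigma(b)$ for all $b\in[\min\cA,a^*]$, and the second case is trivial.

If $a\in\cA$ and $a>a^*$, then $\sigma(a^*)=\sqrt2\,\sigma(2a^*)\le\sqrt2\,\bar\Delta(a)$. If $a\in\cA$ and $a<a^*$, then $\bar\Delta(a^*)\le\sigma(a^*)\le\sigma(a)$. Hence
\[
\sigma(a^*)+\bar\Delta(a^*)\le3\min_{a\in\cA}\{\sigma(a)+\bar\Delta(a)\}\lesssim r_n .
\]
By \eqref{eq:lepski} and \eqref{eq:oracle}, $\|\wh F-F\|\le5\sigma(a^*)+\bar\Delta(a^*)$. This proves \eqref{eq:mainF}.

Let $\epsilon_n$ be the right-hand side of \eqref{eq:mainC}, or $r_n$ if the marginal law is known. We claim that
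\begin{equation}\label{eq:all}
|\wh F_{a\vee\wh a}(y)-F_a(y)|\lesssim\epsilon_n,\qquad 0<a\le m^{-6},\ y\in\cY_{2m}.
\end{equation}
For $a\le a^*$, the left-hand side is at most $\|\wh F-F\|+\bar\Delta(a^*)$. For $a>a^*$, it is at most $4\sigma(a^*)+|\wh F_a(y)-F_a(y)|$, because the rule \eqref{eq:lepski} tests all real levels $b$. In this case $\delta_a\le\delta_{a^*}\lesssim r_n\wedge m^{-2}$. The claim follows from \eqref{eq:Fa}, or from \eqref{eq:plug} if the marginal law is known.

\subsubsection*{Step 4: runs of one or two blocks}
Fix $v\in\cV$. The number of crossings in $J_j$ has mean $\mu_j$ and, by \AC, second moment at most $\mu_j^2+c\mu_j$. Hence $q_j\ge\mu_j/(\mu_j+c)$, that is, $\mu_j\wedge1\lesssim q_j$.

Let $|I|\le2$, so that $y^t(v^I)\in\cY_{2m}$. Compare $\wh\psi_I$ with \eqref{eq:anchor} term by term, using \eqref{eq:all} when $v_t\le m^{-6}$ and \eqref{eq:bulk} otherwise. Up to a constant, block $j$ contributes at most
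\[
\epsilon_n(\mu_j\wedge m^{-5})+\epsilon_n\mu_j/m\le2\epsilon_n(\mu_j\wedge1).
\]
Therefore $|\wh q_I-q_I|\lesssim\epsilon_n\sum_{j\in I}q_j$.

\subsubsection*{Step 5: longer runs}
Let $3\le|I|\le L$ and $\mu_I=\sum_{j\in I}\mu_j$. If $\mu_{\min I}\le n^{-1/3}$, then $\wh q_I=0$, and $q_I\lesssim n^{-1/3}\mu_I$ by \eqref{eq:three}.

Otherwise $\mu_I>n^{-1/3}\ge Lm\tau$, and $\wh q_I$ is the sliding frequency of the true $U_i$ for the boundary $(\wh u(v_t))$. By \eqref{eq:q2} and the Cauchy--Schwarz inequality, the $\ell^1$-distance between the two boundaries on the blocks of $I$ is $\lesssim\sqrt{Lm\tau\mu_I}\le\mu_I$. The run probability is $1$-Lipschitz for this distance, and $q_I\le\mu_I$. With Lemma~\ref{lem:crude} we get
\[
|\wh q_I-q_I|\lesssim\sqrt{Lm\tau\mu_I}\le\mu_I\sqrt{Lm\tau n^{1/3}}\lesssim\mu_I\,n^{-1/3}\log^5n .
\]
Each block lies in at most $L^2$ runs, and $\sum_j\mu_j\le mS$. The total error over these runs is thus $\lesssim S\,n^{-1/3}\log^9n\le\epsilon_nS/\log n$.

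By Steps 4 and 5, Proposition~\ref{prop:glue} applies to every $v\in\cV$ with $\epsilon\lesssim\epsilon_n$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

(i) Take iid Bernoulli variables with parameter $p=1/(2T)$ or $p(1+\delta)$, where $\delta=\frac12\sqrt{T/n}$. The two values of $H_T(0,\dots,0)$ differ by at least $Tp\delta/e=\sqrt{T/n}/(4e)$. The Kullback--Leibler divergence between the two samples is at most $np\delta^2/(1-p)\le1/4$. By Pinsker's inequality their total variation distance is less than $1/2$, and the claim follows.

\smallskip
(ii) \emph{A family of Markov chains.} For $\delta\in[0,1/4]$ and $p\in(0,1)$, let $g=\frac12+\delta\ind_{[0,p]}$. Let $\nu$ be the law on $[0,1]$ with density proportional to $1-g$; this density is at most $2$. From the state $u$, the chain $(U_t)$ stays at $u$ with probability $g(u)$, and otherwise it jumps to a point drawn from $\nu$. The chain is reversible for the uniform law. We take it stationary and put $X_t=U_t^{-1/\alpha}$.

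The kernel dominates $\nu/4$. From any state, the law after $h$ steps is therefore within $(3/4)^h$ of the uniform law in total variation. This gives \MX\ and \AC\ with the required constants.

Given $U_0=u$, the chain remains at $u$ for independent geometric times in both directions. After it has left, its law at any time has density at most $2$. So \RV\ holds, with $\Theta_s$ equal to one on a two-sided geometric interval and to zero outside, and $\theta=\frac12-\delta$.

To bound the bias, let $r_\pm=r_\pm(z,y)$ be the least $s\ge1$ with $y_{\pm s}\ge z$, possibly infinite. Put $\Phi(x,z)=(1-x^{r_+})(1-x^{r_-})$. The description above gives
\[
F(y)=\int_0^1\Phi(g(0),z)\,dz,\qquad \Big|F_b(y)-\int_0^1\Phi(g(bz),z)\,dz\Big|\le2b\|y\|_1 .
\]
The function $\Phi$ is $4$-Lipschitz in $x\in[1/2,3/4]$. Hence $\Delta(a)\le4\delta\,\ind(a>p)$, and the series belongs to $\mathcal P_\rho$ when $\delta=p^\rho$.

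Let $P_0$ be the law of the sample for $\delta=0$. With respect to the case $\delta=0$, the pair $(U_0,U_1)$ has density $1+O(\delta)(\ind_{U_0\le p}+\ind_{U_1\le p}+p)$. Its $\chi^2$-divergence is thus $O(p\delta^2)$. Since the marginal laws agree, the law $P$ of the sample satisfies $\mathrm{KL}(P\,\|\,P_0)\le c_1np\delta^2$, with an absolute constant $c_1$.

\emph{Fano's inequality.} Put $\epsilon=\log\log n/(4c_1n)$, $\delta_i=2^{-i}$ and $p_i=\epsilon/\delta_i^2$. Keep the indices $i$ for which $\delta_i=\epsilon^{\rho_i/(2\rho_i+1)}$ with $\rho_i\in[\rho',\rho'']$. Their number $M$ is of order $\log n$. For each of them $\delta_i=p_i^{\rho_i}$, so the corresponding series is in $\mathcal P_{\rho_i}$. Its law $P_i$ satisfies $\mathrm{KL}(P_i\,\|\,P_0)\le\frac14\log\log n$. The events $A_i=\{|\tilde\theta-(\frac12-\delta_i)|<\delta_i/4\}$ are disjoint. For $n$ large, Fano's inequality gives
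\[
\frac1M\sum_iP_i(A_i)\le\frac{\log2+\max_i\mathrm{KL}(P_i\,\|\,P_0)}{\log M}\le\frac12 .
\]
This proves the claim for $\theta$. The claim for $F$ follows, since $\theta=F(\ind_{[1,\infty)})$.

\emph{The copula.} It suffices to show that $C(T^{-1}\ind_{[1,T]})\to e^{-\theta}$ as $T\to\infty$. Indeed, an estimator of $C$ then yields an estimator of $\theta\in[0,1]$ whose error is at most $e$ times larger. Split $[1,T]$ into blocks of length $b=\lfloor\sqrt T\rfloor$, separated by gaps of length $\lceil\log^2T\rceil$. A crossing outside these blocks has probability $o(1)$, and the blocks are independent up to $o(1)$ by \MX. By \eqref{eq:anchor} and $\Delta(1/T)\to0$, each block is crossed with probability
\[
T^{-1}\sum_{t=1}^bF_{1/T}(\ind_{[1,b-t]})=(b/T)(\theta+o(1)).
\]
The limit follows. \qed

\section{Proof of Proposition~\ref{prop:models}}\label{app:models}

In this appendix the constants may depend on the model.

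\subsection{Proof of (i)}
It is enough to find $r<1$ such that
\begin{equation}\label{eq:pair}
\P(|\bX_0|>x,\ |\bX_h|>x)\lesssim a(a+r^h),\qquad a=\P(|\bX_0|>x).
\end{equation}
Indeed, the inequality in \AC, with new constants, follows from \MX\ when $a\vee b\ge e^{-\gamma h/2}$, and from \eqref{eq:pair} at the level $a\vee b$ otherwise. The bound \eqref{eq:pair} is trivial for bounded $x$, so let $x$ be large.

In Example~\ref{ex:lin}, suppose that $|\varphi_j|\lesssim\varrho^{2j}$ with $\varrho<1$. The variable $V=\sum_{j\ge0}\varrho^j|\bZ_{-j}|$ has a tail comparable to that of $|\bX_0|$. Split $\bX_h$ into the terms $j<h$ and the terms $j\ge h$. The first part is independent of $\bX_0$, and its norm is stochastically at most $cV$. The second part has norm at most $c\varrho^hV$. By Potter's bounds, the two parts contribute $O(a^2)$ and $O(a\varrho^{h\alpha/2})$.

In Example~\ref{ex:sre}, write $\bX_h=\Pi_h\bX_0+\mathbf R_h$, where $\Pi_h=\bA_h\cdots\bA_1$ and $(\Pi_h,\mathbf R_h)$ is independent of $\bX_0$. Since $0\le\mathbf R_h\le\bX_h$, the event $|\mathbf R_h|>x/2$ contributes $O(a^2)$. By Jensen's inequality we may assume $\kappa<\alpha$. By Markov's inequality and Karamata's theorem, the event $|\Pi_h\bX_0|>x/2$ contributes at most
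\[
2^\kappa\big(\E|\bA_1|_{op}^\kappa\big)^h\,\E\big[(|\bX_0|/x)^\kappa\ind(|\bX_0|>x)\big]\lesssim a\big(\E|\bA_1|_{op}^\kappa\big)^h .
\]

\subsection{Proof of (ii)}
We show below that there are $\chi,\eta'>0$ and functions $\ell_h$, homogeneous of degree one, such that
\begin{equation}\label{eq:exp}
\P\big(|\bX_t|>x_t\text{ for some }|t|\le h\big)=\ell_h\big((x_t^{-\alpha})\big)+O(h^\chi x^{-\alpha-\eta'}),
\end{equation}
uniformly over $h\ge1$, large $x$, and $x_t\in[x,\infty]$.

This implies the claim. As a special case, $\P(|\bX_0|>x)=c_Xx^{-\alpha}+O(x^{-\alpha-\eta'})$ with $c_X>0$. For $v_t\le a$, take $x_t=(c_X/v_t)^{1/\alpha}$. The level $x_t$ is exceeded with probability $v_t+O(a^{1+\eta'/\alpha})$. Taking $\chi\ge1$, we get
\[
\P(U_t\le v_t\text{ for some }|t|\le h)=\ell_h(v/c_X)+O(h^\chi a^{1+\eta'/\alpha}).
\]
For $y\in\cY_h$, the number $aF_a(y)$ is the difference of two such probabilities, with $v_s=ay_s$ and $v_0\in\{a,0\}$. By homogeneity, $F_a(y)$ is within $O(h^\chi a^{\eta'/\alpha})$ of a quantity free of $a$, which must be $F(y)$. Now take $h=\lceil\gamma^{-1}\log(1/a)\rceil$ in \eqref{eq:bias}. We obtain $\Delta(a)=O(a^\rho)$ for every $\rho<1\wedge(\eta'/\alpha)$.

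\smallskip
\emph{Linear processes.} Put $b_i=\max_{|t|\le h}|\varphi_{t-i}|^{1/2}$, with $\varphi_j=0$ for $j<0$, and $\Sigma=\sum_ib_i=O(h)$. Call $i$ large if $b_i|\bZ_i|>x^{3/4}/\Sigma$. The mean number of large indices is $O(h^{1+\alpha}x^{-3\alpha/4})$. By independence, there are two or more with probability $O(h^{2+2\alpha}x^{-3\alpha/2})$. Outside this event, $|\bX_t|$ is within $x^{3/4}$ of $M_t=\max_i|\varphi_{t-i}\bZ_i|$ for all $|t|\le h$.

For these moving maxima, independence gives
\begin{align*}
\P(M_t>x_t\text{ for some }|t|\le h)
&=1-\prod_i\P\big(|\bZ_0|\le\min_{|t|\le h}x_t/|\varphi_{t-i}|\big)\\
&=c\sum_i\max_{|t|\le h}|\varphi_{t-i}|^\alpha x_t^{-\alpha}+O(hx^{-\alpha-\eta}+h^2x^{-2\alpha}).
\end{align*}
Replacing $x_t$ by $x_t\pm x^{3/4}$ changes the main term by $O(hx^{-\alpha-1/4})$. This proves \eqref{eq:exp}.

\smallskip
\emph{Stochastic recurrence equations.} Decompose the event in \eqref{eq:exp} according to the last exceedance. By stationarity, it suffices to expand $\P(X_0>x_0,\ X_s\le x_s\text{ for }1\le s\le2h)$. Replacing one $X_s$ by $\Pi_sX_0$ changes this probability by at most
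\[
\P(X_0>x)\,\P(R_s>\sqrt x)+\P(x_s<X_s\le x_s+\sqrt x)\lesssim x^{-\alpha}\big(x^{-\alpha/2}+x^{-1/2}+x^{-\eta}\big).
\]
After all the replacements, condition on $(\Pi_s)$. The probability becomes
\[
\P\big(x_0<X_0\le\min_sx_s/\Pi_s\big)=c\,\E\big[(x_0^{-\alpha}-\max_s\Pi_s^\alpha x_s^{-\alpha})_+\big]+O(x^{-\alpha-\eta}).
\]
The main term is homogeneous of degree one in $(x_s^{-\alpha})$, which proves \eqref{eq:exp}. \qed

\end{document}
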